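# Unitary representations of locally compact 2-groups: classification and Tannaka duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgueta classified the representations of discrete 2-groups on finite-dimensional 2-vector spaces. We classify the weak unitary representations of second countable locally compact 2-groups, with arbitrary Postnikov class, on separable 2-Hilbert spaces. For compact Lie 2-groups we prove complete reducibility. The irreducible representations of String(3) of level $k\neq0$ correspond to the conjugacy classes of finite subgroups of $SU(2)$ of order dividing $k$. We then prove that every such locally compact 2-group can be reconstructed from its representations, extending a theorem known for finite 2-groups.

## 1. Introduction

### Previous results

A 2-group is described by a group $G$, a $G$-module $A$ and a 3-cocycle $\alpha:G^3\to A$. Elgueta [E1] proved that its representations on Kapranov–Voevodsky 2-vector spaces are classified by quadruples $(n,\rho,\beta,c)$, modulo permutations and coboundaries. Here $\rho:G\to S_n$ is a homomorphism, $\beta:A\to(\mathbb C^*)^n$ is a module map, and $\partial c=\beta\circ\alpha$. He also suggested that a 2-group, at least a finite one, can be reconstructed from its representations.

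The best later results known to me are these.

* **Finite 2-groups.** The irreducible representations are described by subgroups and cochains [O, RW]. Unitary versions are in [Ba, Bt].
* **Infinite dimension.** Baez, Baratin, Freidel and Wise [BBFW], following Crane, Sheppeard and Yetter, classify the *strict* measurable representations of *strict skeletal* 2-groups. Thus $\alpha=0$ and $c=1$ in their theorem. They propose module categories of commutative von Neumann algebras as 2-Hilbert spaces.
* **Reconstruction.** Huang and Zhang [HZ] prove that a *finite* 2-group is the automorphism 2-group of the forgetful functor on its representations.

Actions of continuous 2-groups, including string 2-groups, are constructed and studied in [BM, H, KLW]. There are also reconstruction theorems from other data: Hopf categories for strict compact 2-groups [Pf], and sheaves of categories in algebraic geometry [S].

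### New results

A **locally compact 2-group** is a triple $\mathbb G=(G,A,\alpha)$. The groups $G$ and $A$ are second countable and locally compact, $A$ is an abelian group with a continuous $G$-action, and $\alpha$ is a normalized Borel 3-cocycle. This covers all countable 2-groups, the Poincaré 2-group and, by [AM, Theorem E], the string 2-groups. The group $G$ acts on the dual $\hat A$ by $(g\psi)(a)=\psi(g^{-1}a)$.

A *representation* is a weak, unitary, Borel representation on a separable 2-Hilbert space, as defined in §2. It is *irreducible* if it is not a direct sum of two nonzero representations. We write $L^0(X,\mathbb T)$ for the Polish group of circle-valued measurable functions modulo null sets.

**Theorem A (classification).** Let $\mathbb G$ be a locally compact 2-group.

**(a)** Representations are classified by triples $(X,\chi,c)$, where

* $X$ is a standard Borel $G$-space with a quasi-invariant measure class $\mu$;
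* $\chi:X\to\hat A$ is an equivariant Borel map;
* $c:G^2\to L^0(X,\mathbb T)$ is Borel and $\partial c(g,h,k)(x)=\chi(x)(\alpha(g,h,k))$.

Triples are taken modulo isomorphism of measured $G$-spaces over $\hat A$, and modulo Borel coboundaries. Irreducible representations correspond to ergodic $X$.

**(b)** Whatever $\alpha$ is, every quasi-invariant measure class on $\hat A$ is the *spectrum* $\chi_*\mu$ of some representation. Two representations admit a nonzero intertwiner if and only if their spectra are not mutually singular.

**(c)** Representations with $X$ transitive are classified by conjugacy classes of triples $(H,\psi,[c])$. Here $H\le G$ is closed, $\psi\in\hat A$ is $H$-fixed, and $c:H^2\to\mathbb T$ is a Borel solution of $\partial c=\psi\circ\alpha|_H$, taken modulo coboundaries. An element $g$ sends this triple to $(gHg^{-1},g\psi,[c^g])$, where, with $h'=ghg^{-1}$ and $k'=gkg^{-1}$,
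$$c^g(h',k')=c(h,k)\cdot(g\psi)\big(\alpha(h',g,k)-\alpha(g,h,k)-\alpha(h',k',g)\big).$$

**(d)** All irreducible representations are transitive if and only if $G$ is compact.

**(e)** If $G$ is a compact Lie group and $A$ is compact, there are only countably many irreducible representations $\tau$. Every representation is equivalent to $\bigoplus_\tau\tau\otimes\mathrm{Hilb}(Y_\tau)$, with trivial action on the second factors. The measure spaces $Y_\tau$, which may be empty, are unique up to measure-class isomorphism.

**Theorem B (duality).** Let $\mathbb G$ be a locally compact 2-group, and let $\omega$ be the forgetful functor from its representations to 2-Hilbert spaces. The canonical monoidal functor
$$\mathbb G\longrightarrow\operatorname{Aut}^\otimes(\omega)$$
to the 2-group of unitary symmetric tensor automorphisms of $\omega$ is an equivalence. The topologies of $G$ and $A$ and the Borel cohomology class of $\alpha$ are also recovered (Proposition 3).

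Let String(3) be $(SU(2),\mathbb T,\alpha)$, where $[\alpha]$ generates $H^3(SU(2),\mathbb T)\cong\mathbb Z$. For an irreducible representation, $\chi$ is a constant $k\in\hat{\mathbb T}=\mathbb Z$, called its *level*.

**Corollary C.** The irreducible representations of String(3) of level $k\ne0$ correspond bijectively to the conjugacy classes of finite subgroups of $SU(2)$ of order dividing $k$. Those of level $0$ correspond to the conjugacy classes of all closed subgroups. Only the trivial one is finite-dimensional.

In particular, Theorem B fails if one uses only finite-dimensional representations.

Part (a) follows Elgueta's argument with measurability added; for finite $X$ it is the unitary form of his theorem. The main content lies in (b)–(e) and Theorem B. Our target is the von Neumann algebra model proposed in [BBFW]. Their own classification uses measurable categories without a chosen measure class, so it is parallel to the case $\alpha=0$, $c=1$ of ours rather than literally contained in it.

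## 2. Definitions and tools

Hilbert spaces are separable and lie in a fixed universe. Measure spaces are standard, and measures matter only up to equivalence. Cochains need not be normalized, and
$$\partial c(g,h,k)=\frac{(g\cdot c(h,k))\,c(g,hk)}{c(gh,k)\,c(g,h)},\qquad (g\cdot f)(x)=f(g^{-1}x).$$
As a monoidal category, $\mathbb G$ has objects $g\in G$ and morphisms $(g,a):g\to g$. The product is $(g,a)\otimes(h,b)=(gh,a+gb)$ and the associator is $\alpha$.

A **2-Hilbert space** is the category $\mathrm{Hilb}(X)$ of normal Hilbert space representations of $M=L^\infty(X,\mu)$. Functors are normal $*$-functors. Evaluation at $L^2M$ identifies a functor with a Hilbert space carrying commuting normal actions of the source and target algebras [R]. Composition corresponds to the relative tensor product
$$K\boxtimes_M L=\int_X^\oplus K_x\otimes L_x\,d\mu(x).$$

An isomorphism $\theta$ of algebras gives a functor $\theta_*$, which lets $m$ act as $\theta^{-1}(m)$. An equivalence sends $L^2M$ to a faithful multiplicity-free module, so it is unitarily isomorphic to $\theta_*$ for a unique $\theta$. For $\theta\in\operatorname{Aut}M$, the unitary automorphisms of $\theta_*$ form the group $U(M)=L^0(X,\mathbb T)$. The horizontal product of $u$ on $\theta_*$ and $u'$ on $\theta'_*$ is $u\,\theta(u')$.

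A **representation** is a monoidal functor $(F,F_2)$ from $\mathbb G$ to the autoequivalences of some $\mathrm{Hilb}(X)$ and their unitary isomorphisms, together with a Borel field structure on the Hilbert spaces $F_g(L^2M)$. We require the two $M$-actions, the unitaries $F(g,a)$ and the unitaries $F_2(g,h)$ to be Borel. Relative tensor products of fields carry the Borel structure generated by products of Borel sections of bounded vectors.

**Intertwiners** are pseudonatural transformations with unitary Borel structure maps. **2-intertwiners** are bounded modifications.

We use the following known results.

**(F1) Point realization** (Mackey; see [Z, Appendix B]). A continuous $G$-action on $L^\infty(X)$ comes from a Borel $G$-space with a quasi-invariant measure. A map between such spaces that is equivariant a.e. for each $g$ agrees a.e. with an equivariant Borel map on an invariant conull set.

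**(F2) Moore cohomology** [M]. Cohomology with Borel cochains is an effaceable cohomological functor on Polish $G$-modules. Passing from Borel cochains to their a.e. classes is a quasi-isomorphism. For closed $H\le G$, the identification $B^H=(\operatorname{Ind}_H^GB)^G$ extends to an isomorphism of cohomological functors $H^n(H,B)\cong H^n(G,\operatorname{Ind}_H^GB)$. The induced module consists of a.e. classes of measurable functions.

**(F3) Compact Lie groups** (Wigner; [AM, Theorems A and E]). For a compact Lie group $H$ and $n\geq1$, there is a natural isomorphism $H^n(H,\mathbb T)\cong H^{n+1}(BH,\mathbb Z)$.

**(F4) Tatsuuma duality** [T]. Suppose unitaries $T_\pi$ are given on all separable unitary representations $\pi$ of $G$, commute with intertwiners, and satisfy $T_{\pi\otimes\sigma}=T_\pi\otimes T_\sigma$. Then $T_\pi=\pi(g)$ for a unique $g\in G$.

We also use standard results on Borel sections, measurable selection and automatic continuity [K].

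## 3. Normal form and intertwiners

### Proof of Theorem A(a)

We first trivialize the field $F_g(L^2M)$ as a field of modules over the target algebra. Take Borel sections $\xi_n$ whose values are dense in each fibre. Let $p_n(g,x)$ be a jointly Borel density of the functional $m\mapsto\langle m\xi_n(g),\xi_n(g)\rangle$. By faithfulness, for each $g$ and a.e. $x$ there is a least $n=n(g,x)$ with $p_n(g,x)>0$. Take $\mu$ finite and put
$$\zeta_g=\sum_n 1_{\{n(g,\cdot)=n\}}\;p_n(g,\cdot)^{-1/2}\,\xi_n(g).$$
This is a Borel section with $\langle m\zeta_g,\zeta_g\rangle=\int m\,d\mu$. The fibres are multiplicity-free, so $m\mapsto m\zeta_g$ extends to a Borel family of unitaries $L^2M\to F_g(L^2M)$.

We may therefore assume that $F_g=(\rho_g)_*$, with $g\mapsto\rho_g\in\operatorname{Aut}M$ Borel. The existence of $F_2$ makes $\rho$ a homomorphism. Put
$$c=F_2:G^2\to U(M),\qquad\beta(a)=F(1,a).$$
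Naturality of $F_2$ says that $F(g,a)=\beta(a)$ and $\beta(ga)=\rho_g\beta(a)$. The hexagon axiom says that $\partial c=\beta\circ\alpha$. Conversely, any such data define a representation.

The Borel homomorphisms $\rho$ and $\beta$ are continuous. By the spectral theorem, $\beta(a)(x)=\chi(x)(a)$ for an essentially unique $\chi:X\to\hat A$. Now (F1) gives a triple $(X,\chi,c)$.

We label these data by the name of the representation. Unwinding the definition, an intertwiner $V\to W$ is a Hilbert space $K$ with commuting normal actions of $M_V$ and $M_W$, and a Borel family of unitaries $U_g$, such that on $K$
$$U_g\,m\,U_g^*=\rho_g(m),\qquad \beta_W(a)=\beta_V(a),\qquad U_gU_h=\frac{c_W(g,h)}{c_V(g,h)}\,U_{gh}.\tag{1}$$
The first equation holds for $m$ in either algebra. A *module map* is a bounded operator commuting with both algebra actions. A 2-intertwiner is a module map that also commutes with the $U_g$.

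If the intertwiner is invertible, then $K=L^2M_W$, with $M_V$ acting through an isomorphism $\sigma:M_V\to M_W$. Equations (1) say that $\sigma$ is equivariant and $\beta_W=\sigma\beta_V$, and that
$$U_g=b(g)u_g,\qquad c_W=\sigma(c_V)\,\partial b.$$
Here $u$ is the Koopman representation and $b:G\to U(M_W)$ is Borel. Conversely, any such $(\sigma,b)$ gives an equivalence. Direct sums correspond to disjoint unions, so irreducibility means ergodicity. ∎

*Remark.* The description by $(M,\rho,\beta,c)$ does not need unitarity: one may replace $U(M)$ by $M^\times$. For discrete groups of any cardinality and $M=\mathbb C^n$, it is then exactly Elgueta's theorem.

The commuting actions on an intertwiner $K$ have a joint spectral measure class $\kappa_K$ on $X_W\times X_V$, and they generate $L^\infty(\kappa_K)$. By (1), $\kappa_K$ is a **coupling**. This means that it is quasi-invariant, has absolutely continuous marginals, and is concentrated on $\{(y,x):\chi_W(y)=\chi_V(x)\}$.

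**Lemma 1.** Every coupling $\kappa$ equals $\kappa_K$ for some intertwiner $K$.

*Proof.* The cochain $w=c_W/c_V$ takes values in $L^0(\kappa,\mathbb T)$. It is a cocycle because $\chi_W=\chi_V$ holds $\kappa$-a.e. Let $u$ be the Koopman representation on $L^2(\kappa)$. On $K=L^2(G,L^2(\kappa))$, with left Haar measure, let the algebras act pointwise and put
$$(U_g\xi)(s)=w(g,g^{-1}s)\,u_g\,\xi(g^{-1}s).$$
The identity $w(g,hk)\,(g\cdot w(h,k))=w(g,h)\,w(gh,k)$, with $k=(gh)^{-1}s$, gives the last equation of (1). The other two are immediate. ∎

### Proof of Theorem A(b)

Let $\nu$ be a quasi-invariant measure on $\hat A$. We define a measurable version $R_\nu$ of the regular representation of [E2]. Take $X=\hat A\times G$, with the measure $\nu\times\mathrm{Haar}$ and the action $g(\psi,s)=(g\psi,gs)$. Put
$$\chi(\psi,s)=\psi,\qquad c(g,h)(\psi,s)=\psi\big(-\alpha(g,h,(gh)^{-1}s)\big).$$
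For $s=ghkl$, the value of $\partial c(g,h,k)$ at $(\psi,s)$ is $\psi$ applied to
$$-g\alpha(h,k,l)-\alpha(g,hk,l)+\alpha(gh,k,l)+\alpha(g,h,kl)=\alpha(g,h,k).$$
So $R_\nu$ is a representation with spectrum $\nu$.

Suppose the spectrum of $V$ is absolutely continuous with respect to $\nu$. The image of $\mathrm{Haar}\times\mu_V$ under
$$(s,x)\longmapsto\big((\chi_V(x),s),\,x\big)\tag{2}$$
is a coupling. Lemma 1 gives an intertwiner $E_V:V\to R_\nu$ with this coupling. The reversed coupling gives an intertwiner $R_\nu\to V$.

Now suppose that the spectra $\nu_V$ and $\nu_W$ are not mutually singular, and let $\nu=\nu_V\wedge\nu_W$. Restricting to invariant subsets gives direct summands of $V$ and $W$ with spectrum $\nu$. We obtain intertwiners $V\to R_\nu\to W$. The algebra of $R_\nu$ acts faithfully on both, so their composite is nonzero.

Conversely, if $K\ne0$, the image of $\kappa_K$ in $\hat A$ is nonzero and absolutely continuous with respect to both spectra. ∎

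## 4. Transitive representations and compact 2-groups

**Lemma 2.** Let $H\le G$ be closed, let $o\in G/H$ be the base point, and let $B$ be a Polish abelian group with trivial action. Let $D^\bullet$ be the complex of everywhere defined Borel maps $G^n\times G/H\to B$. Restriction to $H^n\times\{o\}$ and passage to a.e. classes on $G/H$ give quasi-isomorphisms
$$C^\bullet(H,B)\xleftarrow{\ r\ }D^\bullet\xrightarrow{\ q\ }C^\bullet\big(G,L^0(G/H,B)\big).$$

*Proof.* The complex $D^\bullet$ is the Borel cochain complex of the action groupoid. Choose a Borel section $s:G/H\to G$ with $s(o)=1$. The map $(g,x)\mapsto s(x)^{-1}g\,s(g^{-1}x)$ retracts the groupoid onto $H$, and $s$ is a Borel natural isomorphism between this retraction and the identity. Hence pullback $i$ along the retraction is a homotopy inverse of $r$.

The same formula defines a natural chain map $qi:C^\bullet(H,B)\to C^\bullet(G,\operatorname{Ind}_H^GB)$ for every Polish $H$-module $B$. It induces a morphism of cohomological functors, which is the canonical one in degree $0$. By effaceability, this morphism is the isomorphism in (F2). Hence $q$ is a quasi-isomorphism. ∎

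For a 3-cocycle $z$ in any complex, the solutions of $\partial c=z$ modulo coboundaries form an $H^2$-torsor if $[z]=0$, and otherwise there are none. A quasi-isomorphism therefore induces a bijection between these solution sets.

### Proof of Theorem A(c)

Let $X=G/H$. The map $\chi$ is determined by the $H$-fixed character $\psi=\chi(o)$. Apply Lemma 2 with $B=\mathbb T$ to the cocycle $\chi(\alpha)\in D^3$. Each class of solutions on $X$ contains an everywhere defined solution $C$. Restriction at $o$ is a bijection onto the classes of solutions of $\partial c=\psi\circ\alpha|_H$.

By (F1), an isomorphism of homogeneous spaces amounts to a change of base point, from $o$ to some $y=go$. Evaluate $\partial C=\chi(\alpha)$ at $y$ on the triples $(g,h,k)$, $(h',g,k)$ and $(h',k',g)$. Multiplying the first and third equations and dividing by the second gives
$$\frac{C(h,k)(o)}{C(h',k')(y)}\;\partial b(h,k)=(g\psi)\big(\alpha(g,h,k)-\alpha(h',g,k)+\alpha(h',k',g)\big),$$
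where $b(h)=C(h',g)(y)/C(g,h)(y)$. This is the stated conjugation rule. ∎

### Proof of Theorem A(d)

For compact $G$ the orbit space is countably separated, so an ergodic measure is concentrated on one orbit [Z, §2.1].

Every $G$ has an essentially free probability-preserving action [AEG]. Passing to an ergodic component gives an ergodic one. With trivial $\chi$ and $c$, this is an irreducible representation. If it is transitive, then $G$ has finite Haar measure and is compact. ∎

### Proof of Theorem A(e)

The group $\hat A$ is countable, and $G$ has countably many conjugacy classes of closed subgroups [Pa]. Each $H^2(H,\mathbb T)$ is countable by (F3). So (c) and (d) give countably many irreducible representations.

*Existence.* Partition $X$ into countably many invariant Borel sets according to the conjugacy class of $(G_x,\chi(x))$. It suffices to treat one class, represented by $(H,\psi)$. The compact normalizer of this pair acts on $\{x:G_x=H,\ \chi(x)=\psi\}$. Let $Y$ be a Borel transversal for that action. Then $X\cong G/H\times Y$. Averaging over $G$ shows that $\mu$ is equivalent to a product measure.

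Apply Lemma 2 with $B=L^0(Y,\mathbb T)$. The class of $c$ corresponds to a solution $d:H^2\to B$ of $\partial d=\psi\circ\alpha$. Choose a jointly Borel version $d_y(h,k)$. By Fubini, for a.e. $y$ the equation $\partial d_y=\psi\circ\alpha$ holds a.e.

Let $c_1,c_2,\dots$ represent the classes of $\mathbb T$-valued Borel solutions. By (F2), almost every $d_y$ is a.e. cohomologous to exactly one $c_i$. The set
$$\{(y,i,b):\ b\in L^0(H,\mathbb T),\ d_y=c_i\,\partial b\ \text{a.e.}\}$$
is Borel. After we discard a null set, the Jankov–von Neumann theorem gives Borel choices $i(y)$ and $b_y$. Thus $d$ is a.e. cohomologous to $y\mapsto c_{i(y)}$. By (F2) with coefficients in $B$, the two are Borel cohomologous. Splitting $Y$ according to $i(y)$ and collecting equivalent irreducibles gives the decomposition.

*Uniqueness.* An equivalence $(\sigma,b)$ between two such sums induces a measure-class isomorphism of the orbit spaces $\bigsqcup Y_\tau$ and $\bigsqcup Y'_\tau$. By Fubini, the equation $c'=\sigma(c)\partial b$ holds a.e. on $G^2\times O$ for almost every orbit $O$. By (F2), corresponding orbits carry equivalent representations. So the isomorphism sends $Y_\tau$ to $Y'_\tau$ up to null sets. ∎

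### Proof of Corollary C

Under (F3), the class $[\alpha|_H]$ is, up to sign, the Euler class $e$ of the bundle over $BH$ associated with $\mathbb C^2$. Since $H$ acts freely on $S^3$, the sphere bundle is homotopy equivalent to $S^3/H$. The integral Gysin sequence reads
$$0\to H^3(BH)\to H^3(S^3/H)\to\mathbb Z\xrightarrow{\ e\ }H^4(BH).$$

If $H$ is infinite, then $H^3(S^3/H)=0$, so $e$ has infinite order. If $H$ is finite, then $H^3(S^3/H)=\mathbb Z$, and its map to $\mathbb Z$ is multiplication by the degree $|H|$ of $S^3\to S^3/H$. So $e$ has order $|H|$, as was shown in [EG]. In both cases $H^2(H,\mathbb T)=H^3(BH)=0$.

Thus $\partial c=k\alpha|_H$ is solvable exactly when $k=0$, or when $H$ is finite of order dividing $k$. The solution is unique up to coboundaries. Apply Theorem A(c) and (d). Finally, $SU(2)/H$ is finite only for $H=SU(2)$. ∎

## 5. Duality

### Tensor automorphisms

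The product $V\otimes W$ has space $X_V\times X_W$, map $\chi_V\chi_W$ and cochain $c_Vc_W$. The unit $\mathbf 1$ is a point with trivial data.

An *$n$-ary intertwiner* $(V_1,\dots,V_n)\to W$, for $n\ge0$, is an intertwiner $V_1\otimes\dots\otimes V_n\to W$. These compose by
$$K\circ(L_1,\dots,L_n)=K\boxtimes(L_1\otimes\dots\otimes L_n).$$
Let $P_{V,W}:(V,W)\to V\otimes W$ be the identity intertwiner, regarded as binary.

A **tensor automorphism** $\eta=(\theta,T)$ of $\omega$ consists of an automorphism $\theta_V$ of $M_V$ for every representation $V$, and a unitary $T_K$ on every intertwiner $K$ of every arity. We require:

* **(T1)** $T_K\,m\,T_K^*=\theta_V(m)$ for $m\in M_V$, where $V$ is any input or the output of $K$. Also, $T_{\mathrm{id}_V}$ is the canonical unitary implementing $\theta_V$.
* **(T2)** The $T_K$ commute with 2-intertwiners.
* **(T3)** $T_{K\circ(L_1,\dots,L_n)}=T_K\boxtimes(T_{L_1}\otimes\dots\otimes T_{L_n})$.
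* **(T4)** Permuting the inputs of $K$ does not change $T_K$.

This is the notion of a unitary symmetric monoidal pseudonatural autoequivalence, written in multilinear form. The components are the functors $(\theta_V)_*$, and the monoidal constraint is given by $T_{P_{V,W}}$. No measurability in $V$ or $K$ is assumed.

A **morphism** $(\theta,T)\to(\theta,T')$ is a family $m_V\in U(M_V)$ such that
$$T'_K=m_W^{-1}\,m_{V_1}\cdots m_{V_n}\,T_K\quad\text{for all }K:(V_1,\dots,V_n)\to W.\tag{3}$$
For any $\eta$ and any family $(m_V)$, formula (3) defines an isomorphic tensor automorphism. We call this *modifying $\eta$ by $m$*. Componentwise composition gives a strict 2-group $\operatorname{Aut}^\otimes(\omega)$.

Each $g\in G$ defines a tensor automorphism $\eta_g=(\rho_g,U_g)$. By (1), the family $\beta_V(a)$ is an automorphism of $\eta_g$, and the family $c_V(g,h)$ is a morphism $\eta_g\eta_h\to\eta_{gh}$. Since $\partial c_V=\beta_V\circ\alpha$, these data define the monoidal functor of Theorem B.

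Let $R=R_\nu$ with $\nu$ the Haar measure of $\hat A$. Let $\mathcal A$ be the class of representations whose spectrum is absolutely continuous with respect to Haar measure. Each $V\in\mathcal A$ has an intertwiner $E_V:V\to R$ with coupling (2). Spectra convolve under tensor products, so **$V\otimes W\in\mathcal A$ as soon as one factor lies in $\mathcal A$.**

### Proof of Theorem B

Let $\eta=(\theta,T)$. Steps 1–5 show that $\eta$ is isomorphic to some $\eta_g$.

**Step 1. Removing a group element.** The unary intertwiners $\mathbf 1\to\mathbf 1$ are the unitary representations $\pi$ of $G$, and their composition is the tensor product. By (F4), $T_\pi=\pi(g)$ for some $g$. Replacing $\eta$ by $\eta_g^{-1}\eta$, we may assume that all $T_\pi=1$. We must show that $\eta$ is isomorphic to the identity.

Let $K$ be any intertwiner with output $W$. Let $P:(W,\mathbf 1)\to W$ and $\iota:()\to\mathbf 1$ be the canonical intertwiners. Then $K\cong P\circ(K,\iota)$ and $K\otimes\pi\cong P\circ(K,\pi\circ\iota)$. By (T2) and (T3),
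$$T_{K\otimes\pi}=T_K\otimes1.$$

**Step 2. $T$ commutes with all module maps.** We use a form of Fell's absorption argument. Let $K$ and $K'$ have the same inputs and output, and let $S:K\to K'$ be a module map. Put $S_s=U'_sSU_s^*$. The cocycle factors in (1) commute with module maps, so $U'_gS_sU_g^*=S_{gs}$.

Let $\lambda$ be the left regular representation. The operator $(\tilde S\xi)(s)=S_s\xi(s)$ is then a 2-intertwiner $K\otimes\lambda\to K'\otimes\lambda$. By (T2) and Step 1,
$$T_{K'}S_s=S_sT_K\quad\text{for a.e. }s.$$
Choose one $s$ that works for a countable weakly dense subset of the unit ball of module maps. The map $S\mapsto S_s$ is a weak homeomorphism of that ball. Hence $T_{K'}S=ST_K$ for every module map $S$.

Taking $K=K'=\mathrm{id}_V$ and $S\in M_V$ gives $\theta_V=\mathrm{id}$. By the double commutant theorem, each $T_K$ is multiplication by a function $t_K\in L^0(\kappa_K,\mathbb T)$. These functions obey two rules.

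* If $K,K'$ have the same inputs and output and $\kappa_K\ll\kappa_{K'}$, then $t_K=t_{K'}$ holds $\kappa_K$-a.e. Indeed, $K$ embeds as a module in a countable multiple of $K'$.
* By (T3), the function of a composite is the product of the functions of its factors. This holds a.e. for the relative product of the couplings over the intermediate space.

**Step 3. Unary intertwiners in $\mathcal A$.** For $V\in\mathcal A$, write $e_V(s,x)$ for the function of $E_V$ in the coordinates (2).

Let $K:V\to W$ with $V,W\in\mathcal A$. For the composite $E_W\circ K$, the relative product measure is $\mathrm{Haar}\times\kappa_K$ in coordinates $(s,y,x)$. Its image in $X_R\times X_V$ is absolutely continuous with respect to $\kappa_{E_V}$, because $\chi_W(y)=\chi_V(x)$. The two rules give
$$e_V(s,x)=e_W(s,y)\,t_K(y,x)\qquad(\mathrm{Haar}\times\kappa_K)\text{-a.e.}\tag{4}$$
For $K=E_V$ this becomes
$$e_V(s,x)=e_R\big(s,(\chi_V(x),s')\big)\,e_V(s',x)\quad\text{for a.e. }(s,s',x).\tag{5}$$

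Take $V=R$ and $x=(\psi,s_0)$ in (5), and fix a generic $s_0$ by Fubini. With $f(\psi,s)=e_R(s,(\psi,s_0))$ we get
$$e_R(s,(\psi,s'))=f(\psi,s)/f(\psi,s')\quad\text{a.e.}$$
For any $V\in\mathcal A$, absolute continuity allows us to substitute this into (5). It follows that
$$m_V(x)=f(\chi_V(x),s)/e_V(s,x)$$
is essentially independent of $s$. Now (4) reads $t_K(y,x)=m_W(y)/m_V(x)$.

Modify $\eta$ by $m$, taking $m_V=1$ outside $\mathcal A$. Then $t_K=1$ for every unary intertwiner between members of $\mathcal A$.

**Step 4. Tensor products in $\mathcal A$.** Let $J_{V,W}\in L^0(X_V\times X_W,\mathbb T)$ be the function of $P_{V,W}$. For unary $K:V\to V'$ and $L:W\to W'$ we have $P_{V',W'}\circ(K,L)\cong(K\otimes L)\circ P_{V,W}$. Hence
$$J_{V',W'}\;t_K\,t_L=t_{K\otimes L}\;J_{V,W}\qquad(\kappa_K\times\kappa_L)\text{-a.e.}\tag{6}$$

If at least one factor lies in $\mathcal A$, the associator and the flip are unary intertwiners between members of $\mathcal A$, so their functions are $1$. Under this condition, (T3) and (T4) give
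$$J_{V,W}\,J_{V\otimes W,Z}=J_{W,Z}\,J_{V,W\otimes Z},\qquad J_{V,W}(x,y)=J_{W,V}(y,x).\tag{7}$$

For $V,W\in\mathcal A$, apply (6) to $E_V$ and $E_W$:
$$J_{V,W}(x,y)=J_{R,R}\big((\chi_V(x),s),(\chi_W(y),s')\big)\quad\text{for a.e. }(x,y,s,s').$$
The case $V=W=R$ shows that $J_{R,R}$ depends only on its two $\hat A$-coordinates. So there is a single function $j$ on $\hat A^2$ such that
$$J_{V,W}(x,y)=j(\chi_V(x),\chi_W(y))\quad\text{for all }V,W\in\mathcal A.$$
By (7), $j$ satisfies the 2-cocycle and symmetry identities a.e.

By (F2), $j$ is a.e. cohomologous to a Borel cocycle. That cocycle defines a locally compact central extension of $\hat A$ by $\mathbb T$ [M]. Its commutator map is continuous and equals $1$ a.e., so the extension is abelian. It splits, because the identity character of the closed subgroup $\mathbb T$ extends. Thus
$$j(\psi,\psi')=\frac{b(\psi\psi')}{b(\psi)\,b(\psi')}\quad\text{a.e.}$$
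for some Borel $b:\hat A\to\mathbb T$.

Modify $\eta$ by $m_V=b\circ\chi_V$ on $\mathcal A$ and $m_V=1$ elsewhere. This preserves the conclusion of Step 3, and now $J_{V,W}=1$ for $V,W\in\mathcal A$.

**Step 5. Arbitrary spectra.** Let $V$ be arbitrary and $W,Z\in\mathcal A$. By (7) and Step 4,
$$J_{V,W}(x,y)=J_{V,W\otimes Z}(x,y,z),\qquad J_{V,Z}(x,z)=J_{V,Z\otimes W}(x,z,y).$$
The right-hand sides agree, by (6) applied to $\mathrm{id}_V$ and the flip of $W\otimes Z$. So $J_{V,W}(x,y)=J_{V,Z}(x,z)$ a.e.

Hence $J_{V,W}(x,y)=n_V(x)$ for a function $n_V$ that does not depend on $W\in\mathcal A$. For $V\in\mathcal A$ we have $n_V=1$. Modifying by $m_V=n_V^{-1}$ therefore preserves Steps 3 and 4. It also makes $J_{V,W}=1$ whenever $W\in\mathcal A$.

All remaining functions are now trivial.

* Equation (7) with $Z=R$ gives $J_{V,W}=1$ for all $V,W$.
* Equation (6) with $L=\mathrm{id}_R$ gives $t_K=t_{K\otimes\mathrm{id}_R}=1$ for every unary $K$.
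* An intertwiner of arity at least $2$ is a composite of a unary one with intertwiners $P_{V,W}$, so its function is $1$.
* If $K:()\to W$ is nullary, then $P_{W,R}\circ(K,\mathrm{id}_R)$ is unary, which forces $t_K=1$.

So $\eta$ is isomorphic to the identity, and our functor is essentially surjective.

**Step 6. Morphisms.** If $\eta_g\cong\eta_h$, then $\lambda(g)=\lambda(h)$, so $g=h$. It remains to compute the automorphisms of the identity.

Let $Q=E_{R\otimes R}\circ P_{R,R}:(R,R)\to R$. For $u\in U(M_R)$, the factor in (3) on $Q$ is
$$\delta(u)=u(\psi\psi',s)^{-1}\,u(\psi,s')\,u(\psi',s''),$$
where all five variables carry Haar measure. Suppose $\delta(u)=1$. Then $u$ does not depend on its $G$-variable and is a.e. multiplicative on $\hat A$. It therefore agrees a.e. with a continuous character. By Pontryagin duality,
$$\ker\delta=\beta_R(A),\qquad\text{and }\beta_R\text{ is injective.}\tag{8}$$

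Let $m$ be an automorphism of the identity. By (8), $m_R=\beta_R(a)$ for a unique $a$. Dividing by $\beta(a)$, we may assume $m_R=1$. Equation (3) for $E_V$ gives $m_V=1$ for $V\in\mathcal A$. Equation (3) for $P_{V,R}$ then gives $m_V=1$ for all $V$.

The functor is thus bijective on isomorphism classes of objects and on automorphisms of the unit. It is therefore an equivalence of 2-groups. ∎

**Proposition 3.** Identify $G$ with $\pi_0\operatorname{Aut}^\otimes(\omega)$ and $A$ with $\pi_1\operatorname{Aut}^\otimes(\omega)$.

1. The topology of $G$ is the weakest one making all maps $[\eta]\mapsto T_\pi$, for $\pi:\mathbf 1\to\mathbf 1$, strongly continuous.
2. The topology of $A$ is the weakest one making all maps $m\mapsto m_V$ strongly continuous.
3. Choose representatives $\eta'_g$ and morphisms $\eta'_g\eta'_h\to\eta'_{gh}$ whose components are all Borel in the parameters. Such choices exist. For any of them, the resulting 3-cocycle is Borel and differs from $\alpha$ by a Borel coboundary.

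*Proof.* Part 1 holds because $\lambda:G\to U(L^2G)$ is a topological embedding.

By (8), $\beta_R$ is a continuous injection onto a closed subgroup of $U(M_R)$. By the open mapping theorem for Polish groups it is an embedding. This gives part 2.

For part 3, the pair $(\eta_g,c)$ is one such choice, and it gives $\alpha$. Consider another. By Theorem B and (8), the $R$-components of the morphisms $\eta_g\to\eta'_g$ are exactly the solutions $u$ of
$$\delta(u)=T'_{g,Q}\,U_g^*,$$
where $T'_{g,Q}$ is the component of $\eta'_g$ on $Q$. The right-hand side is Borel in $g$.

The continuous injection $U(M_R)/\beta_R(A)\to U(Q)$ has a Borel inverse on its image, and the quotient map of $U(M_R)$ has a Borel section. We can therefore choose morphisms $\eta_g\to\eta'_g$ whose $R$-components are Borel in $g$.

Use them to transport the given morphisms to morphisms $\eta_g\eta_h\to\eta_{gh}$. These have the form $\beta(f(g,h))\,c(g,h)$ for a unique $f:G^2\to A$. Their $R$-components are Borel, so $f$ is Borel. The resulting cocycle is $\alpha+\partial f$. ∎
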